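\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\s{{\mathfrak s}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CP{{\mathbb{CP}}}
\def\spc{{\mathrm{spin^c}}}
\def\del{{\partial}}

\begin{document}

\title{L-space surgeries, genus bounds, and cabled disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greene's theorem that bounds the genus of an L-space knot with a negative definite or sharp filling of an integer surgery, including the assertion that iterated cables attain the second bound. A single criterion for sharpness yields the bound when read in one direction and the examples when read in the other. The extremal 4-manifolds are exteriors of disks in punctured connected sums of $\CP^2$, and their sharpness comes from the cabling formula for the Alexander polynomial.
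\end{abstract}

\maketitle

\section{Introduction}

\subsection{L-space surgeries.}
Write $K(r)$ for $r$-surgery on a knot $K\subset S^3$, and $g(K)$ for its genus. A rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ has rank $|H_1(Y)|$, and $K$ is an \emph{L-space knot} if $K(r)$ is an L-space for some $r>0$.

How large can $g(K)$ be when $K(p)$ is an L-space and $p$ is a positive integer? The general answer is $2g(K)-1\le p$ \cite{KMOS,OSrat}. Owens and Strle found that negative definite fillings impose further restrictions, notably for torus knots \cite{OwSt}. Greene then proved the following theorem, and used it to settle the cabling conjecture for connected sums of lens spaces \cite[Theorem 1.1]{Gr}. Sharpness is recalled in Definition \ref{d:sharp}.

\begin{thm}[Greene]\label{t:main}
Let $K$ be an L-space knot, $p$ a positive integer, and $X$ a negative definite 4-manifold with boundary $K(p)$. Then
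\begin{equation}\label{e:one}
2g(K)-1\le p-\sqrt p-1.
\end{equation}
If $X$ is sharp, then
\begin{equation}\label{e:two}
2g(K)-1\le p-\sqrt{3p+1}.
\end{equation}
For each $n\ge1$ and $p_n=(4^n-1)/3$, there is an $n$-fold iterated cable $K_n$ of the unknot such that $K_n(p_n)$ is an L-space bounding a sharp 4-manifold with $H_1=0$, and $(K_n,p_n)$ gives equality in \eqref{e:two}.
\end{thm}

\noindent The statement in \cite{Gr} also assumes that $H_1(X)$ is torsion-free. We will not need this.

\subsection{Earlier proofs.}
The longest argument in Greene's proof concerns the examples. He draws a family of alternating knots, and identifies their branched double covers with the manifolds $K_n(p_n)$ by following curves through nested tangles. He then invokes the theorem of Ozsv\'ath and Szab\'o that such covers bound sharp 4-manifolds \cite{OSdbl}. One can instead combine Gordon's description of surgery on cables \cite{Go} with McCoy's later theorem that sharp fillings persist as a rational slope increases \cite[Theorem 1.2]{Mc1}. The work then lies in that theorem, whose proof uses the Ni--Wu formula for rational surgeries and a classification of short characteristic covectors in linear lattices.

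Both routes import a substantial theorem that produces sharp manifolds. The point of this paper is that none is needed. The identity behind the two inequalities also \emph{detects} sharpness (Lemma \ref{l:key}). We obtain the fillings by repeatedly doubling a disk, and show that they are sharp by appending entries $\pm1$ to vectors and applying one reflection.

For the inequalities we keep Greene's strategy of combining Donaldson's theorem with correction terms, and shorten its execution. The first comes from the vector $(1,\dots,1)$. For the second, one observation about subset sums replaces the characterization of changemaker vectors.

\subsection{Conventions.}
All 4-manifolds are smooth, compact, connected and oriented, and homology has integer coefficients unless indicated. The \emph{trace} $W_p(K)$ is the union of $D^4$ and a $p$-framed 2-handle along $K$; its boundary is $K(p)$. The $(2,a)$-cable of $K$ is the curve $2\lambda+a\mu$ on the boundary of a neighborhood of $K$, where $\lambda$ is the Seifert longitude and $\mu$ the meridian.

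\section{Input from Floer homology}\label{s:input}

The correction term $d(Y,\mathfrak t)$ of a $\spc$ rational homology sphere is unchanged when $\mathfrak t$ is conjugated. If $X$ is negative definite and $\del X=Y$, then
\begin{equation}\label{e:d}
4d(Y,\s|_Y)-c_1(\s)^2-b_2(X)\ge0
\end{equation}
for every $\spc$ structure $\s$ on $X$ \cite[Theorems 1.2 and 9.6]{OSabs}.

\begin{defin}\label{d:sharp}
The manifold $X$ is \emph{sharp} if each $\spc$ structure on $Y$ is the restriction of some $\s$ giving equality in \eqref{e:d}.
\end{defin}

Let $K$ be an L-space knot of genus $g$, with Alexander polynomial $\Delta(T)=\sum a_jT^j$ normalized by $a_j=a_{-j}$ and $\Delta(1)=1$. Its top term is $T^g$, and its non-zero coefficients are alternately $+1$ and $-1$ (\cite[Theorem 1.2]{OSlens} and \cite[Theorem 1.2]{OSgen}). For every $i\in\Z$ put
\[
t_i=\sum_{j>i}(j-i)\,a_j .
\]
For $i\ge0$ these are the usual torsion coefficients. Since $t_{g-1}=1$ and $t_i-t_{i+1}=\sum_{j>i}a_j\ge0$,
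\begin{equation}\label{e:vanish}
t_i>0\ \text{ for } i<g,\qquad t_i=0\ \text{ for } i\ge g.
\end{equation}
The symmetry of $\Delta$ gives
\begin{equation}\label{e:sym}
t_{-i}-t_i=\sum_j(i-j)\,a_j=i.
\end{equation}

Fix an integer $p>0$ and a generator $\Sigma$ of $H_2(W)$, where $W=W_p(K)$. Let $\s_i$ be the unique $\spc$ structure on $W$ with $\langle c_1(\s_i),\Sigma\rangle=p-2i$. Up to conjugation, every $\spc$ structure on $Y=K(p)$ is $\s_i|_Y$ for some $0\le i\le p/2$. In this range, the surgery formula of Ozsv\'ath and Szab\'o reads
\begin{equation}\label{e:surgery}
4d(Y,\s_i|_Y)=\frac{(p-2i)^2}{p}-1-8t_i ;
\end{equation}
see \cite[Theorem 6.1]{OwSt} and the formula for the unknot that follows it.

Now let $X$ be negative definite with $\del X=Y$. The closed manifold $Z=W\cup_Y(-X)$ is positive definite, with $n:=b_2(Z)=b_2(X)+1$. By Donaldson's theorem, which holds for any fundamental group \cite{Do}, its intersection form is diagonal. So we may identify $H_2(Z)\cong H^2(Z)$, modulo torsion, with the Euclidean lattice $\Z^n$. Let $\sigma\in\Z^n$ be the image of $\Sigma$; thus $\sigma\cdot\sigma=p$.

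Call $c\in\Z^n$ \emph{odd} if all its entries are odd. The odd vectors are the characteristic vectors of $\Z^n$, so they are exactly the first Chern classes of $\spc$ structures on $Z$. The \emph{excess} of an odd vector is
\[
e(c)=\tfrac18(c\cdot c-n)=\tfrac18\sum_k(c_k^2-1),
\]
which vanishes precisely when $c\in\{\pm1\}^n$. Say that an odd vector $c$ \emph{attains} the integer $i$ if
\[
c\cdot\sigma=p-2i\qquad\text{and}\qquad e(c)=t_i .
\]

Part (a) of the next lemma and the ``only if'' in part (b) are a form of \cite[Lemma 2.5]{Gr}; compare also \cite[\S2]{Mc2}. The ``if'' will supply the examples.

\begin{lem}\label{l:key}
\textup{(a)} If $c$ is odd and $c\cdot\sigma=p-2i$ with $0\le i\le p/2$, then $e(c)\ge t_i$.

\textup{(b)} $X$ is sharp if and only if every integer $0\le i\le p/2$ is attained.
\end{lem}

\begin{proof}
Fix $0\le i\le p/2$. A $\spc$ structure $\s$ on $Z$ with Chern class $c$ restricts to $\s_i$ on $W$ exactly when $c\cdot\sigma=p-2i$. In that case, splitting $H^2(Z;\Q)$ along $Y$ gives $c\cdot c=(p-2i)^2/p-c_1(\s|_X)^2$. Hence, by \eqref{e:surgery},
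\[
4d(Y,\s|_Y)-c_1(\s|_X)^2-b_2(X)=8\bigl(e(c)-t_i\bigr).
\]
Now \eqref{e:d} gives (a). Any extension of $\s_i|_Y$ over $X$ can be glued to $\s_i$ to give such an $\s$. So $i$ is attained if and only if some extension of $\s_i|_Y$ gives equality in \eqref{e:d}. Conjugation preserves that equality, and (b) follows.
\end{proof}

\section{The genus bounds}\label{s:bounds}

Choose the orthonormal basis of $\Z^n$ so that $0\le\sigma_1\le\dots\le\sigma_n$, and put $m=\sum\sigma_k$. As $p=\sum\sigma_k^2$, we have $m\le p\le m^2$, and $h=(p-m)/2$ is an integer in $[0,p/2]$.

\begin{proof}[Proof of \eqref{e:one}]
The vector $c=(1,\dots,1)$ has excess $0$, and $c\cdot\sigma=p-2h$. Lemma \ref{l:key}(a) gives $t_h\le0$, so $g\le h$ by \eqref{e:vanish}. That is,
\begin{equation}\label{e:m}
2g\le p-m.
\end{equation}
Since $m\ge\sqrt p$, we obtain \eqref{e:one}.
\end{proof}

\begin{proof}[Proof of \eqref{e:two}]
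Let $X$ be sharp, and let $s$ be an integer in $[0,m/2]$. Then $g\le h+s\le p/2$, so $h+s$ is attained by a vector $c$ of excess $0$. Thus $c\in\{\pm1\}^n$ and $c\cdot\sigma=m-2s$, which says that $s=\sum_{c_j=-1}\sigma_j$. Passing to complements, we see that every integer in $[0,m]$ is a subset sum of the entries of $\sigma$.

Apply this to $\sigma_k-1$, for $\sigma_k>0$. Only entries smaller than $\sigma_k$ can occur in the sum, so $\sigma_k-1\le\sum_{j<k}\sigma_j$. (This is the changemaker condition of \cite{Br,Gr}.) Multiplying by $\sigma_k$ and summing gives
\[
p-m\le\sum_{j<k}\sigma_j\sigma_k=\frac{m^2-p}{2}.
\]
Hence $3p+1\le(m+1)^2$, and \eqref{e:two} follows from \eqref{e:m}.
\end{proof}

\section{Iterated cables}\label{s:cables}

The knots are those of \cite[\S4]{Gr}. Let $K_1$ be the unknot, viewed as the $(2,1)$-cable of the unknot, and let $p_1=1$. Let $K_{n+1}$ be the $(2,2p_n+1)$-cable of $K_n$, and let $p_{n+1}=4p_n+1$. The following proposition completes the proof of Theorem \ref{t:main}.

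\begin{prop}\label{p:cables}
For every $n\ge1$:
\begin{enumerate}
\item[(a)] $K_n(p_n)$ is an L-space, and $2g(K_n)-1=p_n-\sqrt{3p_n+1}$;
\item[(b)] $W_{p_n}(K_n)$ embeds in $Z_n=\#^n\CP^2$, preserving orientation, with a generator of $H_2$ mapping to $\sigma=(1,2,\dots,2^{n-1})$;
\item[(c)] the closure $X_n$ of its complement, with orientation reversed, is a sharp 4-manifold with $\del X_n=K_n(p_n)$ and $H_1(X_n)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each part is an induction on $n$. We write $K,p,g,\sigma,\dots$ for the data at stage $n$, and add primes for stage $n+1$. Thus $p'=4p+1$, $\sigma'=(1,2\sigma)$ and $\sigma\cdot\sigma=p$. The satellite formula for the Alexander polynomial \cite[Theorem 6.15]{Li} gives
\begin{equation}\label{e:alex}
\Delta_{K'}(T)=\Delta_K(T^2)\cdot\frac{T^{p+1}+T^{-p}}{T+1}.
\end{equation}

(a) The case $n=1$ is clear. We use two standard facts. First, $(2a-1)$-surgery on the $(2,a)$-cable of $K$ is $K((2a-1)/4)$ \cite[Corollary 7.3]{Go}. Second, every rational slope larger than a positive L-space slope is an L-space slope \cite[\S9]{OSrat}. So $K'(p')\cong K(p+\frac14)$ is an L-space. Degrees in \eqref{e:alex} then give $g'=2g+p$. It follows that $p-2g+1$ and $\sqrt{3p+1}$ both double at each stage, so they remain equal.

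\smallskip
(b) It suffices to find a ball $B\subset Z_n$ and a properly embedded disk $D\subset Z_n\setminus\operatorname{int}B$ that has boundary $K\subset\del B$ and represents $\sigma\in H_2(Z_n,B)=\Z^n$. Indeed, a neighborhood of $D$ is then a 2-handle attached to $B$ along $K$, and its framing is $\sigma\cdot\sigma=p$.

For $n=1$, take the part of a projective line outside a small ball centered on it. Given $D$, take two parallel copies of it, oriented alike. Their boundary consists of two $p$-framed longitudes of $K$, so it is the closed 2-braid around $K$ with $2p$ positive crossings relative to the Seifert framing. Join the two copies, in a collar of $\del B$, by a half-twisted band that adds one more positive crossing. The result is a disk in the class $2\sigma$ with boundary $K'$. Its connected sum with the pair $(\CP^2,\CP^1)$, at an interior point, is a disk in $Z_{n+1}\setminus\operatorname{int}B$ in the class $(1,2\sigma)=\sigma'$.

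\smallskip
(c) By construction $X_n$ is negative definite with boundary $K(p)$. In the exact sequence
\[
H_2(Z_n)\to H_2(Z_n,X_n)\cong\Z\to H_1(X_n)\to0,
\]
the first map is $x\mapsto x\cdot\sigma$, which is onto. So $H_1(X_n)=0$.

By Lemma \ref{l:key}(b), sharpness follows from this claim: \emph{every integer $i$ with $|i|\le(p+1)/2$ is attained.} For $n=1$ we have $t_1=t_0=0$ and $t_{-1}=1$, so $i=1,0,-1$ are attained by $c=-1,1,3$ respectively.

For the inductive step, consider the Laurent series in $T^{-1}$
\[
\Theta_K(T):=\sum_{i\in\Z}t_iT^i=\Delta_K(T)\sum_{j\ge1}jT^{-j}=\frac{T\,\Delta_K(T)}{(T-1)^2}.
\]
In these terms \eqref{e:alex} becomes
\[
\Theta_{K'}(T)=(T^p+T^{-p-1})(1+T)\,\Theta_K(T^2).
\]
The terms arising from $T^{-p-1}$ have degree at most $2g-2-p$, which is negative by (a). Comparing coefficients in non-negative degrees gives
\begin{equation}\label{e:rec}
t'_{i'}=t_i\qquad\text{whenever } i'=p+2i+\delta\ge0,\quad\delta\in\{0,1\}.
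\end{equation}

Now let $0\le i'\le(p'+1)/2=2p+1$, and write $i'=p+2i+\delta$ in this way. Then $|i|\le(p+1)/2$, so some $c$ attains $i$ at stage $n$. The odd vector $c'=(1-2\delta,\,c)$ attains $i'$, because
\[
c'\cdot\sigma'=1-2\delta+2(p-2i)=p'-2i',\qquad e(c')=e(c)=t_i=t'_{i'}.
\]
Its reflection $c''=2\sigma'-c'$ is also odd. It attains $-i'$, because $c''\cdot\sigma'=p'+2i'$ and, by \eqref{e:sym},
\[
e(c'')=e(c')+\tfrac12(p'-c'\cdot\sigma')=t'_{i'}+i'=t'_{-i'}.
\]
This proves the claim and the proposition.
\end{proof}

\section{Concluding remarks}

\subsection{Cabling.}
Banding together parallel copies of a disk is the classical way to see that the $(q,1)$-cable of a slice knot is slice. The closest relative of our use of it is the rational homology cobordism of Aceto, Golla, Larson and Lecuona between $K(p)$ and $q^2p$-surgery on the $(q,qp\pm1)$-cable of $K$ \cite[Theorem 1.3]{AGLL}. Formula \eqref{e:rec} is an elementary instance of the behavior of the invariants $V_i$ under cabling, which Wu determined in general \cite{Wu}. Neither result is used above. Greene's longer construction does give information beyond Theorem \ref{t:main} that ours does not: it exhibits $K_n(p_n)$ as the branched double cover of an alternating knot.

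\subsection{The first bound.}
The same disks show that \eqref{e:one} is optimal. Take $q$ parallel copies of the disk for $K_1$ and join them by $q-1$ half-twisted bands. This gives a disk in the class $q\in H_2(\CP^2)$ bounded by the torus knot $T_{q,q+1}$, for which $2g=q^2-q$. The complement of the resulting trace is a rational homology ball (see \cite[\S4]{AGLL}), and equality holds in \eqref{e:one} with $p=q^2$. After a connected sum with $(\CP^2,\CP^1)$, the complement has $H_1=0$, the slope is $p=q^2+1$, and $2g=\lfloor p-\sqrt p\rfloor$.

\begin{thebibliography}{99}

\bibitem{AGLL} P. Aceto, M. Golla, K. Larson and A. G. Lecuona, \emph{Surgeries on torus knots, rational balls, and cabling}, arXiv:2008.06760.

\bibitem{Br} J. L. Brown, Jr., \emph{Note on complete sequences of integers}, Amer. Math. Monthly \textbf{68} (1961), 557--560.

\bibitem{Do} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

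\bibitem{Go} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem{Gr} J. E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506; arXiv:1009.1130.

\bibitem{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007), 457--546.

\bibitem{Li} W. B. R. Lickorish, \emph{An Introduction to Knot Theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{Mc1} D. McCoy, \emph{Surgeries, sharp 4-manifolds and the Alexander polynomial}, arXiv:1412.0572.

\bibitem{Mc2} D. McCoy, \emph{Bounds on alternating surgery slopes}, Algebr. Geom. Topol. \textbf{17} (2017), 2603--2634.

\bibitem{OwSt} B. Owens and S. Strle, \emph{A characterization of the $\Z^n\oplus\Z(\delta)$ lattice and definite nonunimodular intersection forms}, Amer. J. Math. \textbf{134} (2012), 891--913; arXiv:0802.1495.

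\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OSgen} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{OSdbl} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Wu} Z. Wu, \emph{A cabling formula for the $\nu^+$ invariant}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4089--4098.

\end{thebibliography}

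\end{document}
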